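\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}(3)}
\newcommand{\sll}{\mathfrak{sl}(3)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\def\cB{\mathcal{B}} \def\cE{\mathcal{E}} \def\cF{\mathcal{F}}
\def\cP{\mathcal{P}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}}
\def\cT{\mathcal{T}} \def\cV{\mathcal{V}} \def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}} \def\fE{\mathfrak{E}} \def\fA{\mathfrak{A}}

\newtheorem{theorem}{Theorem}[section]
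\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bfseries Finite strain visco-plasticity with dislocation\\[2mm]
densities as the only regularization}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bfseries Abstract:} We prove global existence for a quasi-static visco-plastic evolution at finite strain in which derivatives of the plastic distortion enter the energy only through the dislocation density tensor. The strain is decomposed multiplicatively, plastic flow preserves volume, and the elastic energy is polyconvex and blows up under compression. Hardening may be non-convex or absent. We assume that the flow rule bounds the plastic rate and that the dislocation energy has a growth exponent $q>3$. The solutions satisfy the flow rule almost everywhere and the energy equality. The proof is based on bi-Lipschitz coordinates in which the plastic distortion has Sobolev regularity.

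\medskip
{\bfseries Key-words:} finite strain plasticity, dislocation density, polyconvexity, compensated compactness, chain rule

\medskip
{\bfseries MSC:} 74C20, 74H20, 49J45
\end{quote}

\section{Introduction}

We study the slow evolution of a visco-plastic body at finite strain. The deformation gradient is the product of an elastic factor and a volume preserving plastic factor $P$. The energy depends on derivatives of $P$ only through the density of geometrically necessary dislocations, that is, only through $\curl P$.

This is the kind of gradient dependence that is proposed in mechanics \cite{CG,Gurtin}. For infinitesimal strains, R\"oger and Schweizer \cite{RS} showed that it suffices for an existence theory, even if the convex elastic energy is not quadratic. At finite strain, the time-continuous results for gradient plasticity that we know of put the full gradient $\nabla P$ into the energy. We prove an existence theorem with the dislocation density alone.

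\subsection{Model and main results}

The unknowns on a domain $\Omega\subset\R^3$ are the deformation $y$ and the plastic distortion $P$, with $\det P=1$. The elastic distortion and the dislocation density tensor are
\[
 F_e=\nabla y\,P^{-1},\qquad G=G(P)=(\curl P)\,P^T,
\]
where the curl acts on rows. The stored energy is
\begin{equation}\label{eq:energy}
 \cW(y,P)=\int_\Omega W(\nabla y\,P^{-1})+H(P)+V(G(P)) .
\end{equation}
Let $M(F)=F^TDW(F)$ be the Mandel stress, let $S=DV(G)$, and let $\dev$ denote the trace-free part of a matrix. For a load $f$ and a convex dissipation potential $R$ with dual $R^*$, the system reads
\begin{align}
 &y(t)\ \text{ minimizes }\ \cW(\cdot,P(t))-\la f(t),\cdot\ra ,\label{eq:y}\\
 &\Sigma=\dev\big(M(F_e)-DH(P)P^T-S^TG-\curl(SP)\,P^T\big),\label{eq:Sigma}\\
 &\del_tP\,P^{-1}\in\del R^*(\Sigma).\label{eq:P}
\end{align}
The last term in \eqref{eq:Sigma} is the non-linear version of the $\curl\curl$ back-stress of \cite{RS}.

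\paragraph{Main results.}
Theorem \ref{thm:main} provides solutions to \eqref{eq:y}--\eqref{eq:P} on every bounded Lipschitz domain and every time interval, without smallness conditions on the data. The energy $W$ is polyconvex and infinite for $\det F\le0$. The function $H$ is subject to no growth or convexity condition. The driving force $\Sigma$ is a measure, the flow rule holds almost everywhere, and the energy balance is an equality.

The energy does not give strong compactness of $P$. Indeed, let $\phi$ be a volume preserving bi-Lipschitz map that is the identity outside $\Omega$, and set $\phi^*P:=(P\circ\phi)\nabla\phi$. The substitution $(y,P)\mapsto(y\circ\phi,\phi^*P)$ changes neither the elastic energy nor the dislocation energy, and $\nabla\phi$ may oscillate at will. Our second result, Theorem \ref{thm:cont}, says that this is essentially the only loss of compactness in the relevant class: a weakly convergent sequence $P_n$ is uniformly close to reparametrizations $\phi_n^*P$ of its limit. Consequently, the minimal elastic energy is weakly \emph{continuous} as a function of $P$.

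We need three restrictions. First, $R$ has a bounded domain, so that the plastic rate cannot exceed a fixed, arbitrarily large value. In a crystal, such a bound corresponds to a finite speed and a finite density of the mobile dislocations. Second, $V$ grows with an exponent $q>3$, as in $V(G)=|G|^2+\eps|G|^q$. Third, as in \cite{RS}, the tangential trace of $P$ is prescribed on the whole boundary. We do not treat unbounded power law rates, rate-independent evolutions, or a purely quadratic $V$.

\subsection{Discussion and comparison with the literature}

\paragraph{On the plasticity model.}
The tensor $G$ was singled out by Cermelli and Gurtin \cite{CG} because of its invariance under changes of the reference configuration. It is the basis of Gurtin's theory of single crystal visco-plasticity \cite{Gurtin}. A related finite strain model is formulated in \cite{NCA}, with an existence result for its linearization.

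The closest earlier work is that of Mielke and M\"uller \cite{MM}. They consider energies of the form \eqref{eq:energy} with $\det P=1$, discover that the minors of $F_e$ are weakly continuous when $\curl P$ is controlled, and solve incremental problems under a polyconvexity assumption. Their existence result concerns discrete time.

With $\nabla P$ in the energy, time-continuous solutions were obtained by Mainik and Mielke \cite{MaM} in the rate-independent case and by Mielke, Rossi and Savar\'e \cite{MRS} in the visco-plastic case. In \cite{MRS}, the energy controls $\nabla P$ in $L^q$ with $q>3$, the hardening is coercive, and $\det P=1$ is not imposed. The solutions satisfy an energy inequality; the flow rule and the energy equality are derived after a further regularization of the elastic energy. We keep the exponent $q>3$, but ask it only of $\curl P$. On the other hand, \cite{MRS} admits unbounded rates.

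Evolutions without $\nabla P$ are known for two different models. In \cite{KMS}, the field $P$ is a gradient, so that there are no dislocations. In \cite{Ri1}, plastic flow is generated by discrete dislocation lines with thickened cores.

\paragraph{Methods of proof and relations to other results.}
The role of the Helmholtz decomposition in \cite{RS} is taken over by a local factorization $P=(N\circ u)\nabla u$, where $u$ is bi-Lipschitz and $N\in W^{1,q}$ is close to the identity. It holds up to the boundary and with uniform constants. The idea to construct coordinates by integrating a bounded coframe with controlled exterior derivative goes back to Sullivan, see \cite{HK}. Street and Yao \cite{SY} improve the regularity of H\"older coframes by a change of coordinates. A multiplicative decomposition of Helmholtz type is used for modelling purposes in \cite{Ri2}, and compositions of elastic and plastic deformations are central in \cite{KMS}.

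We use the factorization in two ways. First, it gives recovery sequences $y\circ\phi_n$, which respect the constraint $\det\nabla y>0$. The Mandel stress is then identified with an argument from \cite{DFT}, as in \cite{MRS}. Second, it allows us to estimate the pressure that belongs to the constraint $\det P=1$. This is delicate, since the dissipation controls only the trace-free part of the back-stress, and only as a measure. Our estimate loses a small fraction of a derivative. It still yields strong convergence of $G$ and a chain rule. Strong convergence of $P$, which is needed for the hardening term, is obtained at the very end from the chain rule and Gronwall's lemma. As in \cite{MRS,RS}, we work with a marginal functional and a discrete energy inequality that contains both $R$ and $R^*$.

\medskip
Section \ref{sec:model} contains the precise statements. The coordinates and the pressure estimate are the subject of Section \ref{sec:charts}. Section \ref{sec:stab} provides the stability results and the chain rule, and Section \ref{sec:scheme} applies them to a time discretization.

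\section{Model equations and assumptions}\label{sec:model}

We write $\SL$ for the $3\times3$ matrices with determinant one and $\sll$ for those with trace zero. The norms of $L^m$ and $W^{1,m}$ are $\|\cdot\|_m$ and $\|\cdot\|_{1,m}$. We fix exponents $p,q>3$ and set $\alpha:=1-3/q$.

\begin{assumption}[Energy and dissipation]\label{ass}
There are $c,C>0$ such that:
\begin{enumerate}
\item $W(F)=\mathbb W(F,\cof F,\det F)$ with a convex and lower semicontinuous function $\mathbb W$ with values in $[0,\infty]$. The function $W$ is infinite for $\det F\le0$, finite and of class $C^1$ for $\det F>0$, and $W(F)\ge c|F|^p-C$. For $\det F>0$ and $|U-I|\le\frac12$,
\begin{equation}\label{eq:mandel}
 \begin{split}
 |M(F)|&\le C(1+W(F)),\\
 |M(FU)-M(F)|&\le C|U-I|\,(1+W(F)).
 \end{split}
\end{equation}
\item $V:\R^{3\times3}\to[0,\infty)$ is of class $C^1$, with
\begin{equation}\label{eq:V}
 \begin{split}
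 (DV(G)-DV(G')):(G-G')&\ge c|G-G'|^q,\\
 |DV(G)-DV(G')|&\le C(1+|G|+|G'|)^{q-2}|G-G'| .
 \end{split}
\end{equation}
\item $R:\sll\to[0,\infty]$ is convex and lower semicontinuous, $R(0)=0$, and $K:=\overline{\dom R}$ is a bounded neighborhood of $0$ in $\sll$.
\item $H$ is of class $C^2$ near $\SL$. If $H\not\equiv0$, then $R-\frac\nu2|\cdot|^2$ is convex for some $\nu>0$.
\end{enumerate}
\end{assumption}

Multiplicative stress bounds like \eqref{eq:mandel} are customary, see \cite{MRS}. They hold for the frame indifferent energies $W(F)=a|F|^p+b(\det F)^{-s}$ with $a,b,s>0$. An admissible flow rule is Perzyna's law with a maximal rate $\lambda$,
\[
 \del_tP\,P^{-1}=\min\Big\{\lambda,\frac{(|\Sigma|-\sigma_Y)_+}{\nu}\Big\}\frac{\Sigma}{|\Sigma|}.
\]
Another one is the crystalline law $\del_tP\,P^{-1}=\sum_k\gamma(s_k\cdot\Sigma m_k)\,s_k\otimes m_k$, where $\gamma\not\equiv0$ is odd, non-decreasing, bounded and Lipschitz. Here the tensors $s_k\otimes m_k$ must span $\sll$, as they do for face-centered cubic crystals.

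\paragraph{Function spaces and boundary conditions.}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\Gamma_D\subset\del\Omega$ be non-empty and relatively open. Let $y_D$ be Lipschitz with $\operatorname{ess\,inf}\det\nabla y_D>0$. Deformations and loads are taken from
\[
 \cY:=\{y\in W^{1,p}(\Omega;\R^3):\ y=y_D\text{ on }\Gamma_D\},\qquad
 f\in W^{1,1}\big(0,T;W^{1,p}(\Omega;\R^3)^*\big).
\]
We extend plastic distortions by the identity and use the class
\[
 \cP:=\{P\in L^\infty(\R^3;\SL):\ P=I\text{ outside }\Omega,\ \curl P\in L^q(\R^3)\}.
\]
This encodes that the tangential trace of $P-I$ vanishes on $\del\Omega$. Test functions belong to $X:=W^{1,q}_0(\Omega;\sll)$. They are continuous, and we extend them by zero.

The marginal functional is
\[
 \cE_1(t,P):=\inf_{y\in\cY}\Big\{\int_\Omega W(\nabla y\,P^{-1})-\la f(t),y\ra\Big\}.
\]
The set $\fE(t,P)$ of minimizers is non-empty by Lemma \ref{lem:marg}. We furthermore set
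\[
 \cV(P):=\int_\Omega V(G(P)),\qquad \cF:=\cE_1+\cV,\qquad
 \cE(t,P):=\cF(t,P)+\int_\Omega H(P).
\]

\paragraph{The driving force.}
Let $P\in\cP$ have the rows $P^j$. For $U\in W^{1,q}$ we define $(\curl_PU)_{il}:=\sum_j\nabla U_{ij}\cdot(P^j\times P^l)$. This expression is linear in $P^{-1}=(\cof P)^T$. The product rule gives
\begin{equation}\label{eq:GUP}
 \curl(UP)P^T=UG+\curl_PU,\qquad G(UP)=(UG+\curl_PU)\,U^T .
\end{equation}
With $S=DV(G)$ and $b_P(Q):=\int_\Omega SP:\curl Q$, the derivative of $s\mapsto\cV(e^{sA}P)$ at $s=0$ is, for $A\in X$,
\begin{equation}\label{eq:Xi}
 \la\Xi(P),A\ra:=\int_\Omega S:(AG+GA^T+\curl_PA)=b_P(AP)+\int_\Omega S^TG:A .
\end{equation}
With $\beta(P):=\dev(DH(P)P^T)$, the weak form of \eqref{eq:Sigma} is
\[
 \Sigma(y,P):=\dev M(\nabla y\,P^{-1})-\beta(P)-\Xi(P)\ \in X^*.
\]

We set $\cR(A):=\int_\Omega R(A)$ and, for $\Sigma\in X^*$,
\[
 \cR^*(\Sigma):=\sup\{\la\Sigma,A\ra-\cR(A):\ A\in C_c^\infty(\Omega;\sll)\}.
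\]
If this number is finite, then $\Sigma$ is a finite measure on $\Omega$. With its Lebesgue decomposition $\Sigma=\Sigma^a\,dx+\Sigma^s$ and with $R^*_\infty(\xi):=\max_{A\in K}\xi:A$, one has
\begin{equation}\label{eq:Rstar}
 |\Sigma|(\Omega)\le C(1+\cR^*(\Sigma)),\qquad
 \cR^*(\Sigma)=\int_\Omega R^*(\Sigma^a)+\int_\Omega R^*_\infty(\Sigma^s).
\end{equation}
The last integral abbreviates $\int R^*_\infty(d\Sigma^s/d|\Sigma^s|)\,d|\Sigma^s|$. We recall the proof of this classical fact in Appendix \ref{sec:app}.

\begin{definition}[Solution]\label{def}
A triple $(y,P,\Sigma)$ is a solution to \eqref{eq:y}--\eqref{eq:P} with initial value $P_0$ if the following holds with $L:=\del_tP\,P^{-1}$.
\begin{itemize}
\item[(R)] Regularity: $y\in L^\infty(0,T;W^{1,p}(\Omega;\R^3))$. The map $P:[0,T]\to\cP$ is Lipschitz continuous in the $L^\infty$-norm, $\sup_t\|\curl P(t)\|_q<\infty$, and $P(0)=P_0$.
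\item[(S)] Elastic equilibrium: $y(t)\in\fE(t,P(t))$ for almost every $t$.
\item[(F)] Flow rule: For almost every $t$, the force $\Sigma(t)=\Sigma(y(t),P(t))$ is a finite measure, and $L(t)\in\del R^*(\Sigma^a(t))$ almost everywhere in $\Omega$.
\item[(E)] Energy equality: For every $t\in[0,T]$,
\[
 \cE(t,P(t))+\int_0^t\{\cR(L)+\cR^*(\Sigma)\}\,ds=\cE(0,P_0)-\int_0^t\la\del_tf,y\ra\,ds .
\]
\end{itemize}
\end{definition}

Measures appear because $R^*$ has linear growth. By \eqref{eq:Rstar}, condition (E) prescribes that a singular part of the force, if there is one, dissipates at the maximal rate.

\paragraph{Main results.}

\begin{theorem}[Existence]\label{thm:main}
Let Assumption \ref{ass} hold, and let $\Omega$, $\cY$ and $f$ be as above. For every $T>0$ and every continuous $P_0\in\cP$ there exists a solution in the sense of Definition \ref{def}.
\end{theorem}

For $\Lambda>0$ we denote by $\cP_\Lambda$ the weak-$*$ closure in $L^\infty$ of the set of all \emph{continuous} $P\in\cP$ with $\|P\|_\infty+\|\curl P\|_q\le\Lambda$. No modulus of continuity is prescribed. The set $\cP_\Lambda$ is weak-$*$ compact and metrizable, and it is contained in $\cP$ by Lemma \ref{lem:cc}.

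\begin{theorem}[Weak continuity of the elastic problem]\label{thm:cont}
Let $P_n\weakstar P$ in $\cP_\Lambda$.
\begin{enumerate}
\item There are uniformly bi-Lipschitz homeomorphisms $\phi_n$ of $\R^3$, equal to the identity outside $\Omega$, such that $\|\phi_n-\id\|_\infty+\|\phi_n^*P-P_n\|_\infty\to0$.
\item Let $W$ be as in Assumption \ref{ass} and let $t_n\to t$. Then $\cE_1(t_n,P_n)\to\cE_1(t,P)$. If $y_n\in\fE(t_n,P_n)$ and $y_n\weakto y$ in $W^{1,p}$, then $y\in\fE(t,P)$ and $M(\nabla y_nP_n^{-1})\weakto M(\nabla y\,P^{-1})$ in $L^1(\Omega)$.
\end{enumerate}
\end{theorem}

From now on, constants $C$ may depend on the data and on $\Lambda$, but not on the particular element of $\cP_\Lambda$.

\section{Adapted coordinates}\label{sec:charts}

\subsection{Potentials and compensated compactness}

We attach a reference cell $Z$ to each $x_0\in\overline\Omega$. For $x_0\in\Omega$ we set $Z:=B_1(0)$ and $B^\pm:=B_{1/2}(0)$. For $x_0\in\del\Omega$ we use rotated coordinates in which $\Omega$ lies, near $x_0$, above the graph of an $\ell$-Lipschitz function, where $\ell\ge1$ does not depend on $x_0$. In this case,
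\[
 Z:=\{|(z_1,z_2)|<1,\ |z_3|<10\ell\},\qquad B^\pm:=B_{1/2}(\pm8\ell e_3).
\]
We write $Z_r:=x_0+rZ$ and $D_r:=Z_r\cap\Omega$. For small $r$, the set $D_r$ is star-shaped with respect to $x_0+rB^+$. The set $Z_r\setminus\overline\Omega$ is empty if $x_0\in\Omega$, and star-shaped with respect to $x_0+rB^-$ otherwise. Moreover,
\begin{equation}\label{eq:inward}
 \overline{D_r}+\eps B^+\subset\Omega\qquad\text{for }0<\eps\le r .
\end{equation}
Only such radii are considered. We fix probability densities $\rho^\pm\in C_c^\infty(B^\pm)$, set $\rho_\eps:=\eps^{-3}\rho^+(\cdot/\eps)$, and use the scaled norm
\[
 [Y]_r:=\|\nabla Y\|_{L^q(Z_r)}+r^{-\alpha}\|Y\|_{L^\infty(Z_r)} .
\]

We need two linear operators from \cite[Section 3]{CM}. The regularized Poincar\'e operator acts on rows by
\[
 \cT_rY(x):=\int\rho^-(w)\int_0^1s\,Y(a+s(x-a))\times(x-a)\,ds\,dw,\qquad a=x_0+rw .
\]
It maps $L^q(Z_r)$ to $W^{1,q}(Z_r)$, with
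\begin{equation}\label{eq:poinc}
 [\cT_rY]_r\le C\|Y\|_{L^q(Z_r)},\qquad\curl\cT_rY=Y\quad\text{if }\dive Y=0 .
\end{equation}
The formula shows that $\cT_rY$ vanishes on $Z_r\setminus\Omega$ if $Y$ does. The Bogovski\u\i\ operator $\cB_r$ with the weight $\omega:=\rho_r(\cdot-x_0)$ maps $L^m(D_r)$ to $W_0^{1,m}(D_r;\R^3)$ for $1<m<\infty$, and $W^{1,q}_0(D_r)$ to $W^{2,q}_0(D_r;\R^3)$. It satisfies
\begin{equation}\label{eq:bog}
 \dive\cB_rg=g-\omega\!\int g,\qquad\|\nabla\cB_rg\|_m\le C_m\|g\|_m,\qquad[\nabla\cB_rg]_r\le C\|\nabla g\|_q .
\end{equation}
The bounds follow by scaling from those on $Z$. Their constants are therefore independent of $r$ and $x_0$.

The next lemma is essentially due to Mielke and M\"uller \cite{MM}.

\begin{lemma}[Weakly continuous quantities]\label{lem:cc}
Let $P_n,P_n'\in\cP$ have curls that are bounded in $L^q$. Assume $P_n\weakstar P$ and $P'_n\weakstar P'$ in $L^\infty$, and $y_n\weakto y$ in $W^{1,p}$. Then $P\in\cP$ and
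\[
 P_n^{-1}\weakstar P^{-1},\qquad P_n'P_n^{-1}\weakstar P'P^{-1},\qquad G(P_n)\weakto G(P)\ \text{ in }L^q .
\]
All minors of $\nabla y_nP_n^{-1}$ converge weakly in $L^{p/3}$ to those of $\nabla y\,P^{-1}$. In particular, $\cV$ and the elastic energy are lower semicontinuous along the sequence.
\end{lemma}

\begin{proof}
With \eqref{eq:poinc} on a large ball we write $P_n=\nabla\psi_n+E_n$, where $E_n$ converges uniformly and $\psi_n$ converges weakly-$*$ in $W^{1,\infty}$. We do the same for $P_n'$. Minors of gradients are weakly continuous. By multilinearity, every minor formed from rows of $\nabla y_n$, $P_n$ and $P_n'$ converges weakly to the corresponding minor of the limits. This covers $\det P_n$ and, because of $P_n^{-1}=(\cof P_n)^T$, the entries of $P_n^{-1}$, $P_n'P_n^{-1}$ and $\nabla y_nP_n^{-1}$. It also covers $\cof(\nabla y_nP_n^{-1})=(\cof\nabla y_n)P_n^T$ and $\det(\nabla y_nP_n^{-1})=\det\nabla y_n$. Finally, $G(P_n)_{il}=\dive(\psi_n^l\curl P_n^i)+E_n^l\cdot\curl P_n^i$ converges in distributions to $G(P)_{il}$.
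\end{proof}

\subsection{Construction of charts}

For a bi-Lipschitz map $\Phi$ and a matrix field $Q$ we set $\Phi^*Q:=(Q\circ\Phi)\nabla\Phi$. This is the pull-back of the rows as $1$-forms, and it commutes with the exterior derivative. For $Q\in L^\infty$ with $\curl Q\in L^q$ this means
\begin{equation}\label{eq:pull}
 \curl(\Phi^*Q)=\big((\curl Q)\circ\Phi\big)\cof\nabla\Phi .
\end{equation}

\begin{proposition}[Charts]\label{prop:chart}
There is $C_0=C_0(\Lambda,q,\ell)\ge1$ and, for each $x_0\in\overline\Omega$, a radius $r_0>0$ with $C_0r_0^\alpha\le\frac12$, such that the following holds. For $r\le r_0$, every $P\in\cP_\Lambda$ has a \emph{chart} on $Z_r$, by which we mean a map $\Phi:Z_r\to\R^3$ with these properties:
\begin{itemize}
\item[(a)] $\Phi$ is $C_0$-bi-Lipschitz and $\Phi(x_0)=x_0$.
\item[(b)] $\Phi(D_r)\subset\Omega$, and $\Phi=\id$ on $Z_r\setminus\Omega$.
\item[(c)] $N:=\Phi^*P$ belongs to $W^{1,q}(Z_r)$, and $[N-I]_r\le C_0$.
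\end{itemize}
Let $P_n\weakstar P$ in $\cP_\Lambda$ and let $\Phi_n$ be charts for $P_n$ on $Z_r$. Then, along a subsequence, $\Phi_n\to\Phi$ and $N_n\to N$ uniformly, where $\Phi$ is a chart for $P$ and $N=\Phi^*P$.
\end{proposition}

By invariance of domain, the image of a ball $B_d(z)$ under a $C_0$-bi-Lipschitz map $\Phi$ contains $B_{d/C_0}(\Phi(z))$. The inverse $u:=\Phi^{-1}$ of a chart is hence defined on $B_{r/C_0}(x_0)$. We have $\det\nabla\Phi=\det N>0$, and \eqref{eq:pull} gives
\begin{equation}\label{eq:factor}
 P=(N\circ u)\,\nabla u,\qquad G(P)\circ\Phi=\frac{(\curl N)N^T}{\det N}.
\end{equation}
Bounds on $P$ and $\curl P$ alone would not give charts. In cylindrical coordinates, the winding map $(\varrho,\vartheta,z)\mapsto(\varrho/\sqrt2,2\vartheta,z)$ has a bounded gradient with values in $\SL$, but it is not injective near the axis. This is the reason for the continuity in the definition of $\cP_\Lambda$.

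\begin{proof}
In the first two steps, $P$ is continuous and $r$ is small. We construct a chart on $Z_{cr/2}$ with $c=c(\Lambda,\ell)>0$, which suffices.

\smallskip\emph{Step 1: Coordinates in which $P$ is close to $I$.}
The field $E:=\cT_r\curl P$ is continuous, vanishes outside $\Omega$, and satisfies $\|E\|_\infty\le Cr^\alpha$. Hence $P-E=\nabla\psi$ with $\psi\in C^1(Z_r)$ and $\psi(x_0)=x_0$. On $Z_r\setminus\Omega$ we have $\psi=\id$. For small $r$ there holds $|\nabla\psi|+|(\nabla\psi)^{-1}|\le C_1(\Lambda)$.

A segment that starts in $x_0$ and is shorter than $r/C_1$ can be lifted by the local diffeomorphism $\psi$, since its lift is shorter than $r$. The lifts define a $C^1$-map $\Psi:B_{r/C_1}(x_0)\to B_r(x_0)$ with $\psi\circ\Psi=\id$ and $\Psi(x_0)=x_0$. This is the inverse function theorem of Hadamard and John \cite{John}. We restrict $\Psi$ to a cell $Z_{r'}\subset B_{r/C_1}(x_0)$ with $r'=cr$ and $c\le 1$. Both $\psi$ and $\Psi$ are $C_1$-Lipschitz on their convex domains, so $\Psi$ is $C_1$-bi-Lipschitz.

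Uniqueness of lifts gives $\Psi=\id$ on the connected set $Z_{r'}\setminus\Omega$. If $\Psi(z)\notin\Omega$, then $z=\psi(\Psi(z))=\Psi(z)$. Therefore $\Psi(D_{r'})\subset\Omega$. The field $\hat P:=\Psi^*P=I+\hat E$, with $\hat E=\Psi^*E$, satisfies
\[
 \|\hat E\|_\infty\le Cr^\alpha,\qquad\|\curl\hat E\|_q\le C,\qquad\hat E=0\ \text{ outside }\Omega .
\]

\emph{Step 2: An integrating factor.}
On the space of all $Y\in W^{1,q}(Z_{r'};\R^{3\times3})$ that vanish outside $\Omega$ we consider the affine map
\[
 Y\mapsto-\cT_{r'}\curl(\hat E+Y\hat E).
\]
It is a contraction for small $r$, since
\[
 \|\curl(Y\hat E)\|_q\le C\big(\|\nabla Y\|_q\|\hat E\|_\infty+\|Y\|_\infty\|\curl\hat E\|_q\big)\le Cr^\alpha[Y]_{r'} .
\]
Its fixed point satisfies $[Y]_{r'}\le C$ and $\curl\big((I+Y)\hat P\big)=0$. Thus $(I+Y)\hat P=\nabla\hat u$, where $\hat u(x_0)=x_0$, $|\nabla\hat u-I|\le Cr^\alpha$, and $\hat u=\id$ on $Z_{r'}\setminus\Omega$. As a small Lipschitz perturbation of the identity on a convex set, $\hat u$ is $2$-bi-Lipschitz and its image contains $Z_{r'/2}$. The map $\Phi:=\Psi\circ\hat u^{-1}$ on $Z_{r'/2}$ satisfies (a) and (b). Property (c) follows from $\Phi^*P=(I+Y)^{-1}\circ\hat u^{-1}$.

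\smallskip\emph{Step 3: Limits.}
Let $P_n\weakstar P$ have charts $\Phi_n$. Along a subsequence, $\Phi_n\to\Phi$ uniformly, and $N_n\to N$ uniformly and weakly in $W^{1,q}$. Properties (a) and (b) and the bound in (c) pass to the limit; for (b) we use that $\Phi$ is an open map. Every compact subset of $\Phi(Z_r)$ lies in $\Phi_n(Z_r)$ for large $n$, and $u_n\to u$ uniformly on it. Hence $P_n=(N_n\circ u_n)\nabla u_n\weakstar(N\circ u)\nabla u$ locally, which means $N=\Phi^*P$. This proves the last assertion. It also provides charts for all elements of $\cP_\Lambda$.
\end{proof}

By a \emph{covering} we mean finitely many cells, with centers $x_j$ and admissible radii $r_j$, such that the balls $B_{d_j}(x_j)$ with $d_j:=r_j/(4C_0)$ cover $\overline\Omega$. It comes with functions $0\le\chi_j\in C_c^\infty(B_{d_j}(x_j))$ such that $\sum_j\chi_j\le1$, with equality near $\overline\Omega$. By compactness, coverings exist for any prescribed positive upper bounds on the radii. They do not depend on $P\in\cP_\Lambda$.

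\subsection{An estimate for the pressure}

Let $\Phi$ be a chart for $P$. For $Q$ with compact support in $Z_r$ we define
\[
 \tilde b(Q):=\int_{Z_r}(S\circ\Phi)N:\curl Q .
\]
By \eqref{eq:pull} and a change of variables, $\tilde b(\Phi^*Q)=b_P(Q)$ whenever $Q$ has compact support in $\Phi(Z_r)$ and vanishes outside $\Omega$. A bound for $\Xi(P)$ concerns only variations $AP$ with $\tr A=0$. The next lemma removes this constraint.

\begin{lemma}[Pressure estimate]\label{lem:pressure}
Let $\theta:=\alpha/8$. For each $x_0\in\overline\Omega$ there is $r_1\in(0,r_0]$ with the following property. Let $P\in\cP_\Lambda$, $\sigma\ge1$ and $\delta\in[0,1]$ satisfy
\begin{equation}\label{eq:Xibound}
 |\la\Xi(P),A\ra|\le\sigma\big(\|A\|_\infty+\delta\|A\|_{1,q}\big)\qquad\text{for all }A\in X .
\end{equation}
Then, for $r\le r_1$, every chart on $Z_r$, and every $Q\in W_0^{1,q}(D_r;\R^{3\times3})$,
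\begin{equation}\label{eq:pressure}
 |\tilde b(Q)|\le C\sigma\big(\|Q\|_\infty^{1-\theta}\|Q\|_{1,q}^\theta+\delta\|Q\|_{1,q}\big).
\end{equation}
The constant may depend on the cell, but not on the chart, on $\sigma$, or on $\delta$.
\end{lemma}

\begin{proof}
We set $m:=3(1-\theta)/(\alpha\theta)$. The Gagliardo--Nirenberg inequality then reads $\|w\|_\infty\le C\|w\|_m^{1-\theta}\|\nabla w\|_q^\theta$ for $w\in W^{1,q}_0(D_r)$. By \eqref{eq:bog} and (c), the operator
\[
 g\mapsto(N^{-T}-I):\nabla\cB_rg
\]
has norm at most $Cr^\alpha$, with $C$ independent of $r$, both on $L^m(D_r)$ and on $W_0^{1,q}(D_r)$ with the norm $\|\nabla g\|_q$. For small $r$, the Neumann series provides a solution $g$ of
\[
 g+(N^{-T}-I):\nabla\cB_rg=Q:N^{-T},
\]
with $\|g\|_m\le C\|Q\|_\infty$ and $\|g\|_{1,q}\le C\|Q\|_{1,q}$. Using \eqref{eq:bog}, we find $N^{-T}:\nabla\cB_rg=Q:N^{-T}-\omega\int g$. The field
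\[
 Q':=Q-\nabla\cB_rg-\tfrac13\Big(\int g\Big)\,\omega N\ \in W^{1,q}_0(D_r)
\]
therefore satisfies $\tr(Q'N^{-1})=0$, and
\[
 \|Q'\|_\infty\le C\|Q\|_\infty^{1-\theta}\|Q\|_{1,q}^\theta,\qquad\|Q'\|_{1,q}\le C\|Q\|_{1,q}.
\]
The function $A:=(Q'N^{-1})\circ u$, extended by zero, belongs to $X$, and $\tilde b(Q')=b_P(AP)$. By \eqref{eq:Xi}, \eqref{eq:Xibound} and $\|S^TG\|_1\le C$, this number is bounded by the right-hand side of \eqref{eq:pressure}. It remains to note that $\tilde b$ vanishes on gradients and that $|\tilde b(\omega N)|\le C$.
\end{proof}

\section{Stability results}\label{sec:stab}

\subsection{Stability of the elastic equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
\emph{Step 1: Construction of $\phi_n$.}
Let $\eta>0$ be small. It suffices to find, inside any given subsequence, a further subsequence and $C$-bi-Lipschitz homeomorphisms $\phi_n$, equal to the identity outside $\Omega$, with $\|\phi_n-\id\|_\infty\to0$ and $\|\phi_n^*P-P_n\|_\infty\le C\eta$. In this step, $C$ is independent of $\eta$.

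We take a covering with $r_j^\alpha\le\eta$. By Proposition \ref{prop:chart} we may assume that the inverse charts converge, $u_n^j\to u^j$ uniformly on $B_{3d_j}(x_j)$. On these balls, \eqref{eq:factor} gives
\begin{equation}\label{eq:close}
 |\nabla u_n^j-P_n|+|\nabla u^j-P|\le C\eta .
\end{equation}
We choose $d\in(0,\min_jd_j)$ such that $d\sum_j\|\nabla\chi_j\|_\infty\le\eta$ and such that $\sum_j\chi_j=1$ on the $d$-neighborhood of $\overline\Omega$. The point $z=\phi_n(x)$ will be a zero of
\[
 h_n(x,z):=\sum_j\chi_j(x)\big(u^j(z)-u^j_n(x)\big).
\]

Let $\bar x\in\overline\Omega\cap B_{d_k}(x_k)$. On $B_d(\bar x)\times B_d(\bar x)$ we write $h_n(x,z)=u^k(z)-u_n^k(x)+e_n(x,z)$. Then
\begin{align*}
 \nabla_ze_n&=\sum_j\chi_j(x)(\nabla u^j-\nabla u^k)(z),\\
 \nabla_xe_n&=\sum_j\chi_j(x)(\nabla u_n^k-\nabla u_n^j)(x)+\sum_j\big(u^j(z)-u_n^j(x)\big)\otimes\nabla\chi_j(x).
\end{align*}
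By \eqref{eq:close} and the choice of $d$, the function $e_n$ is $C\eta$-Lipschitz for large $n$. In particular, $h_n(x,\cdot)$ is $2C_0$-bi-Lipschitz. Moreover, $h_n(x,x)\to0$ uniformly. For large $n$ and $x\in B_{d/2}(\bar x)$, the function $h_n(x,\cdot)$ thus has exactly one zero $\phi_n(x)$ in $B_{d/2}(x)$, and $|\phi_n(x)-x|\le2C_0|h_n(x,x)|$. This definition does not depend on $\bar x$ or $k$. For $x\notin\Omega$, property (b) gives $h_n(x,x)=0$ and hence $\phi_n(x)=x$. We extend $\phi_n$ by the identity.

On $B_{d/2}(\bar x)$ we have
\begin{equation}\label{eq:phin}
 u^k(\phi_n(x))-u_n^k(x)=-e_n(x,\phi_n(x)).
\end{equation}
Subtracting this identity at two points shows that $\phi_n$ is $C$-bi-Lipschitz on this ball. Since $\phi_n$ is uniformly close to the identity, it is $C$-bi-Lipschitz on $\R^3$, and hence onto. Differentiating \eqref{eq:phin} and using \eqref{eq:close}, we obtain $|\phi_n^*P-P_n|\le C\eta$. This proves Item 1.

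\smallskip\emph{Step 2: Convergence of the energies.}
Let $\hat y\in\fE(t,P)$ and $\hat F:=\nabla\hat y\,P^{-1}$. The functions $\hat y\circ\phi_n$ belong to $\cY$ and converge weakly to $\hat y$. They satisfy
\[
 \nabla(\hat y\circ\phi_n)P_n^{-1}=(\hat F\circ\phi_n)\,U_n,\qquad U_n:=(\phi_n^*P)P_n^{-1}.
\]
Here $U_n\to I$ and $\det\nabla\phi_n=\det U_n\to1$ uniformly. By \eqref{eq:taylorW} and a change of variables, the elastic energies of $(\hat y\circ\phi_n,P_n)$ converge to $\int W(\hat F)$. Hence $\limsup_n\cE_1(t_n,P_n)\le\cE_1(t,P)$.

Minimizers $y_n$ are bounded by Lemma \ref{lem:marg}. If $y_n\weakto y$, the lower semicontinuity of Lemma \ref{lem:cc} now shows that $y\in\fE(t,P)$ and that $\cE_1(t_n,P_n)\to\cE_1(t,P)$. For $F_n:=\nabla y_nP_n^{-1}$ and $F:=\nabla y\,P^{-1}$ we also obtain $\int W(F_n)\to\int W(F)$.

\smallskip\emph{Step 3: Convergence of the stresses.}
Let $A\in L^\infty(\Omega;\R^{3\times3})$ and let $|s|$ be small. The minors of $F_n(I+sA)$ converge weakly to those of $F(I+sA)$, so that $\int W(F(I+sA))\le\liminf_n\int W(F_n(I+sA))$. Step 2 and \eqref{eq:taylorW} turn this into
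\[
 s\int_\Omega M(F):A\le\liminf_n\ s\int_\Omega M(F_n):A+Cs^2\|A\|_\infty^2 .
\]
We divide by $|s|$ and let $s\to0$ from both sides.
\end{proof}

\subsection{Stability of the driving force}

Our time discretization will control the truncated functional
\[
 \cR_n^*(\Sigma):=\sup\{\la\Sigma,A\ra-\cR(A):\ A\in X,\ \|A\|_{1,q}\le n\}\ \ge0 .
\]

\begin{proposition}\label{prop:force}
Along some sequence $n\to\infty$, let $t_n\to t$, $P_n\weakstar P$ in $\cP_\Lambda$, $\beta(P_n)\weakstar\bar\beta$ in $L^\infty$, and $\fE(t_n,P_n)\ni y_n\weakto y$. Assume that $\cR_n^*(\Sigma(y_n,P_n))$ is bounded. Then $G(P_n)\to G(P)$ in $L^q_{\rm loc}(\Omega)$, and
\begin{equation}\label{eq:lscforce}
 \cR^*\big(\dev M(\nabla y\,P^{-1})-\bar\beta-\Xi(P)\big)\le\liminf_n\cR_n^*(\Sigma(y_n,P_n)).
\end{equation}
\end{proposition}

\begin{proof}
Since $R$ is bounded near $0$, we have $|\la\Sigma(y_n,P_n),A\ra|\le C(\|A\|_\infty+\|A\|_{1,q}/n)$ for $A\in X$. The Mandel stresses and $\beta(P_n)$ are bounded in $L^1$. Hence $P_n$ satisfies \eqref{eq:Xibound} with $\delta=1/n$ and with $\sigma$ independent of $n$.

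We take $x_0\in\Omega$, $r\le r_1$, and a subsequence of convergent charts on $Z_r$. Let $0\le\zeta\in C_c^\infty(Z_r)$ be equal to $1$ on $Z_{r/2}$. The fields $\zeta(N_n-N)$ are bounded in $W^{1,q}$ and tend to zero uniformly. With $\tilde G_n:=G(P_n)\circ\Phi_n$ and $\tilde G:=G(P)\circ\Phi$, Lemma \ref{lem:pressure} gives
\[
 \int_{Z_r}DV(\tilde G_n)N_n:\curl\big(\zeta(N_n-N)\big)\to0 .
\]
By \eqref{eq:factor} and the uniform convergence of $N_n$, the field $\curl(\zeta(N_n-N))N_n^T$ differs from $\zeta\det N\,(\tilde G_n-\tilde G)$ by a null sequence in $L^q$, and $\tilde G_n\weakto\tilde G$. It follows that
\[
 \int_{Z_r}\zeta\det N\,\big(DV(\tilde G_n)-DV(\tilde G)\big):(\tilde G_n-\tilde G)\to0 .
\]
By \eqref{eq:V}, $\tilde G_n\to\tilde G$ in $L^q(Z_{r/2})$. The maps $u_n$ are uniformly bi-Lipschitz and converge uniformly near $x_0$. Approximating $\tilde G$ by continuous functions, we conclude that $G(P_n)=\tilde G_n\circ u_n\to G(P)$ in $L^q(B_{r/(4C_0)}(x_0))$. The limit does not depend on the subsequence, which proves the first claim.

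Let $A\in C_c^\infty(\Omega;\sll)$. By Lemma \ref{lem:cc}, $\curl_{P_n}A\weakstar\curl_PA$. The first formula in \eqref{eq:Xi} therefore shows $\la\Xi(P_n),A\ra\to\la\Xi(P),A\ra$. The Mandel stresses converge by Theorem \ref{thm:cont}. Since $A$ is admissible in $\cR_n^*$ for large $n$, we obtain \eqref{eq:lscforce}.
\end{proof}

\subsection{The chain rule}

To differentiate $\cV$ along a curve, we would like to test the back-stress with $A=P(t+h)P(t)^{-1}-I$. This field is neither continuous nor trace-free. Its trace is, however, of order $h^2$, and this leaves room for the loss in \eqref{eq:pressure}.

We fix a covering with radii as in Lemma \ref{lem:pressure}. Let $P\in\cP_\Lambda$ have the charts $\Phi^j$, and let $\eps\le\min_jr_j/8$. For a bounded field $A$ that vanishes outside $\Omega$ we define
\[
 \cS_\eps A:=\sum_j\Big(\rho^j_\eps*\big((\chi_jA)\circ\Phi^j\big)\Big)\circ u^j ,
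\]
where $\rho_\eps^j$ is the mollifier of the $j$-th cell and each term is extended by zero. By (b) and \eqref{eq:inward}, $\cS_\eps A$ is a Lipschitz function with compact support in $\Omega$. It belongs to $X$ if $\tr A=0$. The operators $\cS_\eps$ are uniformly bounded on $L^\infty$ and on $L^2$, and $\cS_\eps A\to A$ in $L^2$ as $\eps\to0$. Each value $\cS_\eps A(x)$ is an integral of $A$ against a non-negative density of mass at most $\sum_j\chi_j(x)+C\eps$. Since $K$ is convex and contains $0$,
\begin{equation}\label{eq:inK}
 A\in K\ \text{ almost everywhere}\quad\Longrightarrow\quad\cS_\eps A\in(1+C\eps)K\ \text{ everywhere}.
\end{equation}

\begin{lemma}[Almost trace-free variations]\label{lem:smooth}
Let $P\in\cP_\Lambda$ satisfy \eqref{eq:Xibound} with $\delta=0$. Let $h\in(0,1]$ be such that $\eps:=h^{2/\alpha}\le\min_jr_j/8$. Let $A$ vanish outside $\Omega$, with
\[
 \|A\|_\infty\le C_1h,\qquad\|\tr A\|_\infty\le C_1h^2,\qquad\|\curl(AP)\|_{L^q(\R^3)}\le C_1 .
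\]
Then, with a constant that depends also on $C_1$,
\[
 \big|b_P(AP)-b_P\big((\cS_\eps\dev A)P\big)\big|\le C\sigma h^{3/2}.
\]
\end{lemma}

\begin{proof}
We work in one chart and drop the index $j$. Let $a:=(\chi A)\circ\Phi$ and $Q:=aN=\Phi^*(\chi AP)$. This field is supported in $\overline\Omega\cap Z_{r/4}$, and $\|\curl Q\|_q\le C$. We have to estimate $\tilde b$ on
\[
 Q-(\rho_\eps*\dev a)N=(Q-\rho_\eps*Q)+Q_1,
\]
where
\[
 Q_1:=\rho_\eps*(aN)-(\rho_\eps*a)N+\tfrac13(\rho_\eps*\tr a)N .
\]
The field $Q_1$ belongs to $W_0^{1,q}(D_r)$, with $\|Q_1\|_{1,q}\le C/\eps$. Since $N$ is $\alpha$-H\"older continuous, $\|Q_1\|_\infty\le C(h\eps^\alpha+h^2)\le Ch^2$. Lemma \ref{lem:pressure} and $\theta=\alpha/8$ yield
\[
 |\tilde b(Q_1)|\le C\sigma h^{2-2\theta-2\theta/\alpha}\le C\sigma h^{3/2}.
\]

The difference $Q-\rho_\eps*Q$ is not small in a useful norm, but only its curl matters. We set $E:=\cT_r\curl Q$, which is bounded in $W^{1,q}(Z_r)$ and vanishes outside $\Omega$. We choose $\zeta\in C_c^\infty(Z_{3r/4})$ with $\zeta=1$ on $Z_{r/2}$ and define $Q_2:=\zeta\,(E-\rho_\eps*E)$. By \eqref{eq:inward}, $Q_2\in W^{1,q}_0(D_r)$, and $\|Q_2\|_{1,q}\le C$. Morrey's inequality gives $|E-\rho_\eps*E|\le C\eps^\alpha=Ch^2$ on $Z_{3r/4}$. Furthermore,
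\[
 \curl(Q-\rho_\eps*Q)=\zeta\curl(E-\rho_\eps*E),
\]
and the right-hand side differs from $\curl Q_2$ by at most $Ch^2$. Lemma \ref{lem:pressure} therefore gives $|\tilde b(Q-\rho_\eps*Q)|\le C\sigma h^{2-2\theta}+Ch^2\le C\sigma h^{3/2}$. We sum over the charts.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
Let $P:[0,T]\to\cP_\Lambda$ be Lipschitz continuous in the $L^\infty$-norm, with $L:=\del_tP\,P^{-1}\in K$ almost everywhere. Assume that, for almost every $t$, the back-stress $\Xi=\Xi(P(t))$ is a measure with $|\Xi|(\Omega)\le\sigma(t)$, where $1\le\sigma\in L^1(0,T)$. Then $t\mapsto\cV(P(t))$ and $t\mapsto\cE_1(t,P(t))$ are absolutely continuous on $[0,T]$. For almost every $t$ and all $y\in\fE(t,P(t))$,
\begin{align}
 \frac d{dt}\cV(P(t))&\ge\int_\Omega\Xi^a:L-\int_\Omega R^*_\infty(-\Xi^s),\label{eq:chainV}\\
 \frac d{dt}\cE_1(t,P(t))&=-\int_\Omega M(\nabla y\,P^{-1}):L-\la\del_tf,y\ra .\label{eq:chainE}
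\end{align}
\end{proposition}

\begin{proof}
For small $h$ of either sign we write $P=P(t)$, $P(t+h)=(I+A_h)P$ and $L_h:=\frac1h\int_t^{t+h}L$. Then $L_h$ takes values in $K$, and
\begin{equation}\label{eq:Ah}
 \|A_h-hL_h\|_\infty\le Ch^2 .
\end{equation}
For almost every $t$ we have $L_h\to L(t)$ in $L^2(\Omega)$ as $h\to0$.

\smallskip\emph{Step 1: A lower bound for increments.}
Let $v(t):=\cV(P(t))$, and let $J$ be the set of times at which the bound on $\Xi$ holds. We have
\[
 G(P(t+h))-G(P)=\curl(A_hP)\,P^T+\curl P(t+h)\,(A_hP)^T .
\]
Convexity of $V$ gives $v(t+h)-v(t)\ge b_P(A_hP)+\int SA_hP:\curl P(t+h)$. For $t\in J$, Lemma \ref{lem:smooth} applies to $A_h$ because of \eqref{eq:Ah}. With $\eps=|h|^{2/\alpha}$ we obtain
\begin{equation}\label{eq:incr}
 v(t+h)-v(t)\ge h\,b_P\big((\cS_\eps L_h)P\big)+\int_\Omega SA_hP:\curl P(t+h)-C\sigma(t)|h|^{3/2}.
\end{equation}

\emph{Step 2: Absolute continuity.}
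Since $v$ is bounded, \eqref{eq:incr} implies
\begin{equation}\label{eq:oneside}
 v(t)-v(s)\le C\sigma(t)|t-s|\qquad\text{for all }t\in J,\ s\in[0,T].
\end{equation}
The function $v$ is lower semicontinuous by Lemma \ref{lem:cc}. Its difference quotients are bounded almost everywhere by $C(\sigma(t)+\sigma(t+h))$, so they are equi-integrable. Hence $v$ coincides almost everywhere with an absolutely continuous function $\bar v$. Given $s\in[0,T]$, there are $J\ni t_i\to s$ with $v(t_i)=\bar v(t_i)$ and $\sigma(t_i)|t_i-s|\to0$, because $\sigma$ is integrable and $|\cdot-s|^{-1}$ is not. Now \eqref{eq:oneside} gives $\bar v(s)\le v(s)$, and lower semicontinuity gives the opposite inequality.

\smallskip\emph{Step 3: Proof of \eqref{eq:chainV}.}
We divide \eqref{eq:incr} by $h>0$ and let $h\to0$. There holds $SA_hP/h\to SLP$ in $L^{q/(q-1)}$ and $\curl P(t+h)\weakto\curl P$ in $L^q$. The second term therefore tends to $\int S^TG:L$. By \eqref{eq:Xi}, the first term equals
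\[
 \int_\Omega(\Xi^a-S^TG):\cS_\eps L_h+\int_\Omega\cS_\eps L_h:d\Xi^s .
\]
The fields $\cS_\eps L_h$ are uniformly bounded and converge to $L(t)$ in $L^2$, so the first integral tends to $\int(\Xi^a-S^TG):L$. By \eqref{eq:inK}, the second integral is at least $-(1+C\eps)\int R^*_\infty(-\Xi^s)$. This proves \eqref{eq:chainV}.

\smallskip\emph{Step 4: The elastic part.}
By \eqref{eq:semiconc} and \eqref{eq:Ah}, for every $t$ and every $y\in\fE(t,P(t))$,
\begin{multline*}
 \cE_1(t+h,P(t+h))-\cE_1(t,P(t))\\
 \le-h\int_\Omega M(\nabla y\,P^{-1}):L_h-\la f(t+h)-f(t),y\ra+Ch^2 .
\end{multline*}
The right-hand side is at most $C(|h|+\|f(t+h)-f(t)\|)$, and the two times can be exchanged. This gives absolute continuity. Letting $h\to0$ from both sides, we find \eqref{eq:chainE} outside a null set that does not depend on $y$.
\end{proof}

\section{The time-stepping scheme}\label{sec:scheme}

\subsection{Discrete solutions and estimates}

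We use an explicit scheme with a multiplicative update, which preserves both the determinant and the continuity of $P$. For a large integer $n$ let $\tau:=T/n^3$ and $t_k:=k\tau$. Given a continuous $P_k\in\cP$, we choose $y_k\in\fE(t_k,P_k)$ and set $\Sigma_k:=\Sigma(y_k,P_k)$. By the direct method, the supremum in $\cR_n^*(\Sigma_k)$ is attained at some $L_k\in X$. This field takes values in $K$ and satisfies
\begin{equation}\label{eq:Lk}
 \|L_k\|_{1,q}\le n,\qquad\la\Sigma_k,L_k\ra=\cR(L_k)+\cR_n^*(\Sigma_k).
\end{equation}
We define $P_{k+1}:=e^{\tau L_k}P_k$, which is again a continuous element of $\cP$. The functions $t^n$, $y^n$, $P^n$, $\Sigma^n$, $L^n$ are defined to take the values $t_k$, $y_k$, $P_k$, $\Sigma_k$, $L_k$ on $[t_k,t_{k+1})\cap[0,T]$.

\begin{lemma}[A priori bounds and energy inequality]\label{lem:discrete}
There is $\Lambda$, independent of $n$, such that $P^n(t)\in\cP_\Lambda$ for all $t$. For all $s,t\in[0,T]$,
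\begin{equation}\label{eq:discflow}
 \Big\|P^n(s)P^n(t)^{-1}-I-\int_t^sL^n\Big\|_\infty\le C(|s-t|^2+\tau),
\end{equation}
and, as $n\to\infty$,
\begin{equation}\label{eq:discen}
 \begin{split}
 \cF(t^n(t),P^n(t))&+\int_0^t\Big\{\cR(L^n)+\int_\Omega\beta(P^n):L^n\Big\}\,ds\\
 &+\int_0^t\big\{\cR_n^*(\Sigma^n)+\la\del_tf,y^n\ra\big\}\,ds\le\cF(0,P_0)+o(1).
 \end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $K$ is bounded, we have $\|P_k\|_\infty\le C$ and \eqref{eq:discflow}. Lemma \ref{lem:marg} then bounds $\cE_1(t_k,P_k)$, $\|y_k\|_{1,p}$ and the $L^1$-norms of the Mandel stresses.

Let $G_k:=G(P_k)$. Formula \eqref{eq:GUP} with $U=e^{\tau L_k}$ gives, pointwise,
\[
 \big|G_{k+1}-G_k-\tau(L_kG_k+G_kL_k^T+\curl_{P_k}L_k)\big|\le C\tau^2(|G_k|+|\nabla L_k|).
\]
In particular, $\|G_{k+1}-G_k\|_q\le C\tau(\|G_k\|_q+n)$. Condition \eqref{eq:V} implies $|G|^q\le C(1+V(G))$, and we have $\tau n\le T$. A Taylor expansion of $V$ and H\"older's inequality therefore yield
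\[
 \cV(P_{k+1})-\cV(P_k)\le\tau\la\Xi(P_k),L_k\ra+C\tau^2n^2(1+\cV(P_k)).
\]
We add \eqref{eq:semiconc} with $U=e^{\tau L_k}$ and insert \eqref{eq:Lk}. The result is
\begin{multline*}
 \cF(t_{k+1},P_{k+1})-\cF(t_k,P_k)+\tau\Big\{\cR(L_k)+\cR_n^*(\Sigma_k)+\int_\Omega\beta(P_k):L_k\Big\}\\
 +\la f(t_{k+1})-f(t_k),y_k\ra\le C\tau^2n^2(1+\cV(P_k)).
\end{multline*}
Here $\cR$ and $\cR_n^*$ are non-negative, $\cV\le\cF+C$, and $\sum_k\tau^2n^2=T^2/n$. The discrete Gronwall lemma bounds $\cV(P_k)$, hence $\|\curl P_k\|_q$, and this provides $\Lambda$. Summation gives \eqref{eq:discen} at the grid points. An incomplete last interval contributes $o(1)$, since \eqref{eq:Lk} implies $\cR(L_k)+\cR_n^*(\Sigma_k)\le Cn$.
\end{proof}

\subsection{The time-continuous limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Weak limits.}
By \eqref{eq:discflow}, $\|P^n(s)-P^n(t)\|_\infty\le C(|s-t|+\tau)$, and the same bound holds for $\beta(P^n)$. A diagonal argument provides a subsequence such that
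\[
 P^n(t)\weakstar P(t)\in\cP_\Lambda,\qquad\beta(P^n(t))\weakstar\bar\beta(t)\qquad\text{for every }t\in[0,T],
\]
and $L^n\weakstar L$ in $L^\infty((0,T)\times\Omega)$. The functions $P$ and $\bar\beta$ are Lipschitz continuous with values in $L^\infty$, and $L$ takes values in $K$. Lemma \ref{lem:cc} allows us to pass to the limit in the product in \eqref{eq:discflow}:
\[
 \Big\|P(s)P(t)^{-1}-I-\int_t^sL\Big\|_\infty\le C|s-t|^2 .
\]
This shows $\del_tP\,P^{-1}=L$, although both factors converge only weakly.

We define the measurable function
\[
 \kappa(t):=\liminf_n\big\{\cR_n^*(\Sigma^n(t))+\la\del_tf(t),y^n(t)\ra\big\}.
\]
The terms are bounded below by $-C\|\del_tf(t)\|$. By \eqref{eq:discen}, Fatou's lemma and the convexity of $R$, the functions $\kappa$ and $\cR(L)$ are integrable. Using also Lemma \ref{lem:cc} and Theorem \ref{thm:cont}, we find for every $t$
\begin{equation}\label{eq:limen}
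 \cF(t,P(t))+\int_0^t\kappa+\limsup_n\int_0^t\Big\{\cR(L^n)+\int_\Omega\beta(P^n):L^n\Big\}\le\cF(0,P_0).
\end{equation}

\emph{Step 2: The driving force and the chain rule.}
For $y\in\fE(t,P(t))$ we write
\[
 \bar\Sigma=\bar\Sigma(t,y):=\dev M(\nabla y\,P(t)^{-1})-\bar\beta(t)-\Xi(P(t)),
\]
and we consider the set
\[
 \fA(t):=\big\{y\in\fE(t,P(t)):\ \cR^*(\bar\Sigma(t,y))+\la\del_tf(t),y\ra\le\kappa(t)\big\}.
\]
This set is non-empty for almost every $t$. To see this, we take a subsequence, depending on $t$, that realizes $\kappa(t)<\infty$ and along which $y^n(t)$ converges weakly. The limit belongs to $\fA(t)$ by Theorem \ref{thm:cont} and Proposition \ref{prop:force}.

By \eqref{eq:Rstar}, $\Xi(P(t))$ is thus a measure of mass at most $C(1+|\kappa(t)|+\|\del_tf(t)\|)$. Proposition \ref{prop:chain} applies. It shows that $t\mapsto\cF(t,P(t))$ is absolutely continuous and that, for almost every $t$ and all $y\in\fA(t)$,
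\[
 \frac d{dt}\cF(t,P(t))\ge-\int_\Omega(\bar\Sigma^a+\bar\beta):L-\int_\Omega R^*_\infty(\bar\Sigma^s)-\la\del_tf,y\ra .
\]
We introduce the integrable function
\[
 g(t):=\frac d{dt}\cF(t,P(t))+\cR(L)+\int_\Omega\bar\beta:L+\kappa(t).
\]
With \eqref{eq:Rstar}, the last inequality becomes
\begin{equation}\label{eq:gap}
 g(t)\ge\int_\Omega\big\{R(L)+R^*(\bar\Sigma^a)-\bar\Sigma^a:L\big\}+\big\{\kappa(t)-\cR^*(\bar\Sigma)-\la\del_tf,y\ra\big\}.
\end{equation}
Both expressions in braces are non-negative, so $g\ge0$. On the other hand, \eqref{eq:limen} now reads
\begin{equation}\label{eq:defect}
 \int_0^tg+\limsup_n\int_0^t\!\!\int_\Omega\big\{R(L^n)-R(L)+\beta(P^n):L^n-\bar\beta:L\big\}\le0 .
\end{equation}

\emph{Step 3: We show $g=0$ and $\bar\beta=\beta(P)$.}
If $H\equiv0$, this follows from \eqref{eq:defect} and the convexity of $R$. Otherwise $R-\frac\nu2|\cdot|^2$ is convex. With $\Omega_t:=(0,t)\times\Omega$, the weak convergences of Step 1 then give
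\begin{align*}
 \int_{\Omega_t}\{R(L^n)-R(L)\}&\ge\frac\nu2\|L^n-L\|^2_{L^2(\Omega_t)}-o(1),\\
 \int_{\Omega_t}\{\beta(P^n):L^n-\bar\beta:L\}&=\int_{\Omega_t}(\beta(P^n)-\beta(P)):(L^n-L)+o(1).
\end{align*}
Let $e(t):=\limsup_n\|L^n-L\|^2_{L^2(\Omega_t)}$. Since $\beta$ is Lipschitz on bounded subsets of $\SL$, Young's inequality and \eqref{eq:defect} imply
\[
 \int_0^tg+\frac\nu4e(t)\le C\limsup_n\|P^n-P\|^2_{L^2(\Omega_t)}.
\]
The interpolant $\hat P^n(s):=e^{(s-t_k)L_k}P_k$, $s\in[t_k,t_{k+1}]$, differs from $P^n$ by at most $C\tau$. It has the initial value $P_0$ and satisfies
\[
 \del_t(\hat P^n-P)=(L^n-L)\hat P^n+L(\hat P^n-P).
\]
Hence $\limsup_n\|P^n(s)-P(s)\|^2_2\le Ce(s)$ for every $s$. By Fatou's lemma for uniformly bounded functions,
\[
 \int_0^tg+\frac\nu4e(t)\le C\int_0^te(s)\,ds .
\]
Gronwall's lemma yields $e=0$ and $g=0$. In particular, $P^n(t)\to P(t)$ in $L^2(\Omega)$ for every $t$, and $\bar\beta=\beta(P)$.

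\smallskip\emph{Step 4: Conclusion.}
The graph of $\fA$ is measurable for the product of the Lebesgue sets in $(0,T)$ and the Borel sets in $W^{1,p}$. Indeed, $(t,y)\mapsto\int W(\nabla y\,P(t)^{-1}(I+sA))$ is lower semicontinuous for each $A\in X$ and small $s$. Its derivative in $s=0$ is therefore Borel on the set of finite energy. The function $t\mapsto G(P(t))\in L^q$ is weakly continuous and hence Borel. Finally, the supremum in $\cR^*$ can be restricted to a fixed countable set, since the graph of $\cR$ over its domain is separable in $X\times\R$.

A map with non-empty values in a separable Banach space and with a measurable graph in this sense has a measurable selection \cite[Theorem III.22]{CV}. We choose such a selection $y(t)\in\fA(t)$ and set $\Sigma(t):=\bar\Sigma(t,y(t))=\Sigma(y(t),P(t))$. Conditions (R) and (S) hold by construction and by Lemma \ref{lem:marg}.

Since $g=0$, both expressions in braces in \eqref{eq:gap} vanish. For the first one, this is Fenchel's equality, which is equivalent to (F). The second one gives $\kappa=\cR^*(\Sigma)+\la\del_tf,y\ra$. Because of $\int_\Omega\beta(P):L=\frac d{dt}\int_\Omega H(P)$, the equation $g=0$ becomes
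\[
 \frac d{dt}\cE(t,P(t))+\cR(L)+\cR^*(\Sigma)=-\la\del_tf,y\ra .
\]
Integration yields (E).
\end{proof}

\appendix
\section{The marginal functional and the dual dissipation}\label{sec:app}

Let $\det F>0$ and $|U-I|\le\frac12$. With $U_s:=I+s(U-I)$ we have $\frac d{ds}W(FU_s)=M(FU_s):U_s^{-1}(U-I)$. Condition \eqref{eq:mandel} thus implies
\begin{equation}\label{eq:taylorW}
 |W(FU)-W(F)-M(F):(U-I)|\le C|U-I|^2(1+W(F)).
\end{equation}

\begin{lemma}\label{lem:marg}
Let $P\in\cP$ and $s,t\in[0,T]$. Then $\fE(t,P)\neq\emptyset$. With constants that depend on $P$ only through a bound for $\|P\|_\infty$, every $y\in\fE(t,P)$ satisfies
\[
 |\cE_1(t,P)|+\|y\|_{1,p}+\|W(\nabla y\,P^{-1})\|_1+\|M(\nabla y\,P^{-1})\|_1\le C .
\]
If $UP\in\cP$ and $\|U-I\|_\infty\le\frac14$, then
\begin{equation}\label{eq:semiconc}
 \begin{split}
 \cE_1(s,UP)-\cE_1(t,P)\le&-\int_\Omega M(\nabla y\,P^{-1}):(U-I)\\
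 &-\la f(s)-f(t),y\ra+C\|U-I\|^2_\infty .
 \end{split}
\end{equation}
\end{lemma}

\begin{proof}
The values of $\nabla y_DP^{-1}$ lie in a compact subset of $\{\det F>0\}$. Comparison with $y_D$ hence gives $\cE_1(t,P)\le C$. The growth of $W$ and Poincar\'e's inequality give $\int W(\nabla y\,P^{-1})\ge c\|y\|_{1,p}^p-C$ on $\cY$. Together with \eqref{eq:mandel}, this yields the bounds. Minimizers exist by the direct method and Lemma \ref{lem:cc}. For \eqref{eq:semiconc}, we use $y$ as a competitor in $\cE_1(s,UP)$ and apply \eqref{eq:taylorW} to $U^{-1}=I-(U-I)+O(|U-I|^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Rstar}]
Since $R$ is bounded near $0$, we have $|\la\Sigma,A\ra|\le C(1+\cR^*(\Sigma))\|A\|_\infty$ for smooth $A$, and by density for all $A\in X$. Thus $\Sigma$ is a measure with the asserted bound. A continuous $A$ with $\cR(A)<\infty$ takes all its values in $K$, which gives ``$\le$'' in the formula.

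For the converse, we choose a Borel function $A:\Omega\to K$ that realizes the maximum in $R^*(\Sigma^a)$ almost everywhere, and the maximum in $R^*_\infty(d\Sigma^s/d|\Sigma^s|)$ on a null set that carries $\Sigma^s$. For $\lambda\in(0,1)$, we approximate $\lambda A$ in $L^1(dx+|\Sigma^s|)$ by test functions with values in $\lambda K$. The function $R$ is continuous on $\lambda K$, and $R(\lambda A)\le\lambda R(A)$. Hence $\cR^*(\Sigma)$ is at least $\lambda$ times the right-hand side of the formula. We let $\lambda\to1$.
\end{proof}

\end{document}
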